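# A short proof of the Anco–Asadi theorem on Schrödinger maps into Hermitian symmetric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anco and Asadi showed that the Schrödinger map, Heisenberg and vortex filament hierarchies of a compact Hermitian symmetric space have hereditary recursion operators, are multi-Hamiltonian, and are equivalent to the Fordy–Kulish hierarchy. We give a short proof that uses no theorem of soliton theory. All powers of the recursion operator are read from one block of the inverse of the Lax operator. A single product rule then yields the Jacobi identities, compatibility, the hereditary property and the Hamiltonians.

## 1. Known results and what is new

We prove the main theorem of [AA]: its Theorems 9–11 on maps, together with their spin and filament forms, Theorems 6–8.

The correspondence between the flows goes back to Fordy–Kulish [FK], Langer–Perline [LP] and Terng–Uhlenbeck [TU]; see [DDZ] for a recent extension. I know the following routes to the Hamiltonian statements.

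- Anco and Asadi import a bi-Hamiltonian pair from the multivector computation in [An]. They apply Magri's theorem and a scaling formula, and then change variables.
- Terng–Uhlenbeck [TU] and Terng–Thorbergsson [TT] obtained the structures for maps earlier, including the shift by two in (c) below. Their pullback argument is short. It takes the Poisson property, locality and the gradient formula from the theory of the AKNS hierarchy.
- Magri–Morosi–Ragnisco [MMR] and De Sole–Kac–Valeri [DKV] obtain structures of this kind from general Poisson–Nijenhuis and Dirac reduction theorems.

**What is new is the proof.** It replaces these inputs by the block inversion (5) and the product rule (6). One computation treats every positive and negative power of the recursion operator, in both the map and Hasimoto variables. The Jacobi identity of a nonlocal operator is never expanded. Magri's theorem, reduction theorems and spectral theory are not needed.

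Several ideas are borrowed, and each is proved in the form used:

- The Schur complement is Dirac's bracket.
- The linear algebra ending §4 is of the kind developed in [FF].
- Lemma 2 is a form of dressing [DS], and (10) is a form of Tu's trace identity [Tu].
- The differential of the Hasimoto map is in [TU].
- The exponential test fields imitate the λ-brackets of [DK].

## 2. The theorem

Let $M=G/H$ be a Hermitian symmetric space, with $G$ compact and semisimple. Write $\mathfrak g=\mathfrak m\oplus\mathfrak h$, where $[\mathfrak h,\mathfrak m]\subset\mathfrak m$ and $[\mathfrak m,\mathfrak m]\subset\mathfrak h$. As in [AA], $M$ is the adjoint orbit of an element $A$ with centralizer $\mathfrak h$ and $(\operatorname{ad}A)^2=-1$ on $\mathfrak m$. Fix an invariant inner product with $|A|=1$. We use matrix notation for $G$.

Along a curve $S(x)$ in $M\subset\mathfrak g$, put
$$D=\partial_x,\qquad J=\operatorname{ad}S,\qquad P=-J^2 .$$
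Then $P$ is the projection onto $T_SM$, and $J^{-1}=-J$ on tangent fields. Split $D$ into tangent and normal blocks and define
$$D=\begin{pmatrix}\nabla&D_{12}\\ D_{21}&\nabla^\perp\end{pmatrix},\qquad
\mathcal H=\nabla-D_{12}(\nabla^\perp)^{-1}D_{21},\qquad R=\mathcal HJ^{-1}.$$
Section 7 checks that these are the operators of [AA]. Operators on tangent fields are extended by zero on normal fields.

For a $\mathfrak g$-valued field $v$, the derivative $Dv$ is tangent exactly when $v^\perp=-(\nabla^\perp)^{-1}D_{21}Pv$. So every tangent field is $Jv$ for one such $v$, and the definition says
$$R(Jv)=\mathcal H(Pv)=Dv\qquad\text{whenever $Dv$ is tangent.}\tag{1}$$
In particular $R^{-1}=JD^{-1}$.

For an $\mathfrak m$-valued function $q$, make the same definitions with $\hat J=\operatorname{ad}A$ and $\hat D=D+\operatorname{ad}q$. Here "tangent" means $\mathfrak m$-valued. This gives
$$\hat{\mathcal H}=D-\operatorname{ad}q\,D^{-1}\operatorname{ad}q,\qquad \hat R=\hat{\mathcal H}\hat J^{-1}.$$

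### Meaning of the inverses

In [AA], $D^{-1}$ and $(\nabla^\perp)^{-1}$ are formal skew inverses. Our computations use only that rule, so they are proofs in the sense of [AA]. We work in a setting where the rule is literally true.

Let $C=\mathbb R$, with $S_x$ and $q$ Schwartz, or let $C=S^1$. A *test field of weight* $\kappa\in\mathbb R\setminus\{0\}$ is $e^{\kappa x}f(x)$, with $f$ Schwartz or periodic respectively. On $S^1$ we allow $q$ and its fields $f$ to be periodic up to a fixed element of $H$.

The metric connections $D$, $\hat D$ and $\nabla^\perp$ are invertible on each weight. In a parallel frame, the inverse is $\int_{-\infty}^x$ for $\kappa>0$ and $-\int_x^\infty$ for $\kappa<0$.

The weights of the test fields in an integral are always taken to sum to zero. Then total derivatives integrate to zero. So the connections, their inverses and $\mathcal H$ are skew for $(a,b)=\int_C\langle a,b\rangle\,dx$.

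For the flows and Hamiltonians, a primitive means a differential polynomial that vanishes on constant curves. There is at most one, because a parallel field has constant length and every short arc extends to a curve that is constant somewhere. Existence is part of the theorem. As in [AA], $S$ itself is also admitted: $D^{-1}S_x=S$, and $(\nabla^\perp)^{-1}0=S$ for the trivial Hamiltonian, so that $\mathcal H(0)=S_x$.

### Statement

For a tangent field $X$, the variation $\delta_X$ is the coefficient of $s$ after replacing $S$ by $S+sX$ with $s^2=0$; likewise for $q$. The relation $J^3=-J$ survives this substitution. The variation commutes with $D$, obeys the Leibniz rule, and satisfies $\delta_X(B^{-1})=-B^{-1}(\delta_XB)B^{-1}$.

We use the standard definitions [FF]. A skew operator $\Pi$ is *Hamiltonian* if, for all test fields,
$$\sum_{\rm cyc}\big((\delta_{\Pi a}\Pi)b,\,c\big)=0.\tag{2}$$
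The operator $R$ is *hereditary* if, for tangent test fields of nonzero total weight,
$$(\delta_{RX}R)Y-R(\delta_XR)Y\quad\text{is symmetric in }X,Y.\tag{3}$$
It is a *recursion operator* for $S_t=K$ if it commutes with the linearization $Y\mapsto Y_t-\delta_YK$.

Put $K_n=R^nS_x$ and
$$E_{-1}=0,\qquad E_0=\int_C S^*\theta,\qquad E_k=\frac1k\int_C D^{-1}\langle K_k,J^{-1}S_x\rangle\,dx\quad(k\ge1).$$
Here $d\theta=\langle J\cdot,\cdot\rangle$ is the Kähler form. The primitive $\theta$ exists only locally. Near an arbitrary curve, $E_0$ means the symplectic area swept out from that curve.

**Theorem.**

**(a)** $R$ is hereditary, and $p(R)J$ is Hamiltonian for every real Laurent polynomial $p$. Thus the operators $R^jJ$, $j\in\mathbb Z$, are Hamiltonian and compatible. The same holds for $\hat R$ and $\hat J$.

**(b)** There are $G$-equivariant differential polynomials $u_0=S,u_1,u_2,\dots$ with
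$$K_n=Du_n=Ju_{n+1}\qquad(n\ge0).\tag{4}$$
Each flow $S_t=K_n$ has $R$ as a recursion operator, conserves every $E_k$, and satisfies
$$K_n=R^jJ\operatorname{grad}E_{n-j}\qquad\text{for all integers } j\le n+1.$$

**(c)** Define the Hasimoto map by $S=\psi A\psi^{-1}$ and $q=\psi^{-1}\psi_x\in\mathfrak m$. It carries $R$ to $\hat R$ and $R^jJ$ to $\hat R^{j+2}\hat J$. For an interval $I$, it gives a bijection from smooth solutions of $S_t=K_n$ on $\mathbb R\times I$, modulo $G$, to those of the Fordy–Kulish flow
$$q_t=\hat R^{n+1}\hat Jq,$$
modulo $H$. Moreover $\hat R^{k}\hat Jq=\hat J\operatorname{grad}_qE_{k+1}$ for $k\ge0$.

**(d)** For unit-speed curves $\gamma$ in $\mathfrak g$ with $\gamma_x=S\in M$, put
$$R_\gamma=D^{-1}RD,\qquad \Pi_j=-D^{-1}R^jJD^{-1}.$$
Then $R_\gamma$ is hereditary, and the $\Pi_j$ are compatible Hamiltonian operators. The flow
$$\gamma_t=u_n=R_\gamma^n\gamma_x=\Pi_j\operatorname{grad}_\gamma E_{n-j}=-\Pi_{n+1}(0)\qquad(j\le n)$$
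has recursion operator $R_\gamma$. Modulo translations, it is equivalent to $S_t=K_n$.

For $n=1$ these are the Schrödinger map or Heisenberg equation $S_t=-[S,S_{xx}]$, the NLS system, and the filament equation $\gamma_t=-[\gamma_x,\gamma_{xx}]$.

## 3. Two identities

Let $\epsilon$ be a formal parameter and put
$$L=J-\epsilon D=\begin{pmatrix}J-\epsilon\nabla&-\epsilon D_{12}\\-\epsilon D_{21}&-\epsilon\nabla^\perp\end{pmatrix}.$$
On test fields, the lower right block is invertible, with Schur complement $J-\epsilon\mathcal H=(1-\epsilon R)J$. Hence $L$ has a skew inverse, and
$$PL^{-1}P=-J(1-\epsilon R)^{-1}.\tag{5}$$
This holds over Laurent series in $\epsilon$, where $(1-\epsilon R)^{-1}=\sum_{k\ge0}\epsilon^kR^k$. It also holds over Laurent series in $\epsilon^{-1}$, where $(1-\epsilon R)^{-1}=-\sum_{k<0}\epsilon^kR^k$.

The operator $L$ is a derivation of the Lie bracket. The form $\langle a,[b,c]\rangle$ is alternating and ad-invariant, so the product rule gives
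$$\langle La,[b,c]\rangle+\langle Lb,[c,a]\rangle+\langle Lc,[a,b]\rangle=-\epsilon D\langle a,[b,c]\rangle.\tag{6}$$

Both identities hold in the same way for $\hat L=\operatorname{ad}(A-\epsilon q)-\epsilon D$.

## 4. Proof of (a)

We treat both variables together and omit the hats. For tangent $X,Y$, write $\mathrm{II}(X,Y)=(\delta_XP)Y$. Then $\delta_XL=\mu\operatorname{ad}X$, where:

- for $S$, we have $\mu=1$ and $\mathrm{II}(X,Y)=-[X,JY]$;
- for $q$, we have $\mu=-\epsilon$ and $\mathrm{II}=0$.

The form $\mathrm{II}$ is normal-valued. It is symmetric because $J[X,Y]=0$.

For an operator $B=PBP$, put $B_X=P(\delta_XB)P$. This derivative obeys the Leibniz rule, and $J_X=0$ because $[\mathfrak m,\mathfrak m]\subset\mathfrak h$. Also
$$\delta_XB=B_X+(\delta_XP)B+B(\delta_XP).$$
We may therefore use $B_X$ in place of $\delta_XB$ in (2) and (3). In (3), the extra term $\mathrm{II}(RX,RY)$ is symmetric. In (2), the extra terms $(\mathrm{II}(\Pi a,\Pi b),c)-(\mathrm{II}(\Pi a,\Pi c),b)$ cancel in the cyclic sum.

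Let $\omega(Y,Z)=(JY,Z)$, and let $B$ be a Laurent polynomial in $R$. Since $JR=-J\mathcal HJ$ is skew, $\omega(BY,Z)=\omega(Y,BZ)$. For tangent test fields, define
$$\tau_B(X,Y,Z)=\omega(B_XY,Z),\qquad \sigma_B=\sum_{\rm cyc}\tau_B .$$

**Lemma 1.** *$\tau_B$ is skew in its last two arguments, and $\sigma_B=0$.*

*Proof.* Put $\xi=L^{-1}X$, $\eta=L^{-1}Y$ and $\zeta=L^{-1}Z$. Apply $\delta_X$ to the three factors on the left of (5). Evaluating on $Y$ and pairing with $Z$ gives
$$\tau_{(1-\epsilon R)^{-1}}(X,Y,Z)=-\mu\,(L\xi,[\eta,\zeta])+(\mathrm{II}(X,Y),\zeta)-(\mathrm{II}(X,Z),\eta).$$
The right side is skew in $Y,Z$. In the cyclic sum, the terms with $\mathrm{II}$ cancel and the remaining terms vanish by (6). Comparing coefficients in the two expansions proves the lemma for every $B=R^k$. The general case follows by linearity. ∎

The rest is linear algebra. Write $\tau=\tau_B$ and $\sigma=\sigma_B$. The Leibniz rule gives
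$$\tau_{B^2}(X,Y,Z)=\tau(X,BY,Z)+\tau(X,Y,BZ).\tag{7}$$

**Jacobi identity.** Take $\Pi=BJ$, and put $X=Ja$, $Y=Jb$, $Z=Jc$. The left side of (2) is $\sum_{\rm cyc}\tau(BX,Y,Z)$. By (7), this equals
$$\sigma(BX,Y,Z)+\sigma(X,BY,Z)+\sigma(X,Y,BZ)-\sigma_{B^2}(X,Y,Z).$$
Each term vanishes by Lemma 1.

**Hereditary property.** By Lemma 1 and (7),
$$\begin{aligned}0&=\sigma(BX,Y,Z)+\sigma(X,BY,Z)-\sigma_{B^2}(X,Y,Z)\\
&=\tau(BX,Y,Z)-\tau(X,Y,BZ)-\tau(BY,X,Z)+\tau(Y,X,BZ)\\
&=\omega\big(B_{BX}Y-BB_XY-B_{BY}X+BB_YX,\;Z\big).\end{aligned}$$
Since $Z$ is arbitrary, $B=R$ gives (3). This proves (a).

## 5. Proof of (b)

**Lemma 2.** *The equation $Lu=0$ has a formal $M$-valued solution $u=\sum_{k\ge0}\epsilon^ku_k$ with $u_0=S$. For $k\ge1$, $u_k$ is a Lie polynomial in $S,S_x,\dots$ that vanishes on constant curves.*

*Proof.* Start with $u=S$, so that $Lu=-\epsilon S_x$. Suppose $u=S+O(\epsilon)$ is $M$-valued and $Lu=\epsilon^kr+O(\epsilon^{k+1})$, with $k\ge1$. Both $[S,u]$ and $Du$ are tangent to $M$ at $u$. Hence $r\in T_SM$.

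Replace $u$ by the $M$-valued map
$$\exp(-\epsilon^k\operatorname{ad}r)\,u=u+\epsilon^kJr+O(\epsilon^{k+1}).$$
The error at order $k$ becomes $r+J^2r=0$. On iterating, the Taylor coefficients stabilize and have the stated form. ∎

**The flows.** The equation $Lu=0$ reads $Du_n=Ju_{n+1}$. In particular, every $Du_n$ is tangent. By (1), $R(Du_n)=Du_{n+1}$, which proves (4). Likewise $R^{-1}K_{n+1}=Ju_{n+1}=K_n$. The first step of Lemma 2 gives $u_1=J^{-1}S_x$.

**The Hamiltonians.** We show that
$$\operatorname{grad}E_k=Pu_{k+1}\qquad(k\ge-1).\tag{8}$$
For $k=-1$ both sides vanish. For $k=0$, the variation of the symplectic area is $(J\dot S,S_x)=(\dot S,u_1)$, where a dot denotes any variation.

Let $k\ge1$. Since $S$ is normal and $Du_{k+1}$ is tangent,
$$D\langle S,u_{k+1}\rangle=\langle S_x,u_{k+1}\rangle=-\langle J^{-1}S_x,K_k\rangle .$$
Hence $E_k=-\frac1k\int_C\langle S,u_{k+1}\rangle\,dx$.

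Put $u'=\epsilon\,\partial_\epsilon u$. Differentiating $Lu=0$ gives
$$L\dot u=[u,\dot S],\qquad Lu'=[S,u].\tag{9}$$
Both $\dot u$ and $u'$ are tangent to $M$ at $u$. For such a vector $Y$ and any $a$, we have $\langle[u,a],[u,Y]\rangle=\langle a,Y\rangle$. So (6), applied to $(u,\dot u,u')$, becomes
$$\langle S,\dot u\rangle+\langle\dot S,u'\rangle=\epsilon D\langle u,[\dot u,u']\rangle.\tag{10}$$
Thus, modulo total derivatives, the variation of $\langle S,u\rangle$ is $\langle\dot S,u-u'\rangle$. Its coefficient of $\epsilon^{k+1}$ is $-k\langle\dot S,u_{k+1}\rangle$. This proves (8).

Therefore $J\operatorname{grad}E_k=K_k$ for $k\ge0$. Applying powers of $R$ gives the Hamiltonian forms with $j\le n$. The case $j=n+1$ follows from $\mathcal H(0)=S_x$.

**Conservation.** By (4) and integration by parts,
$$(u_{k+1},K_n)=-(Du_k,u_{n+1})=(u_k,K_{n+1}).$$
Iterating gives $dE_k/dt=(S,K_{n+k+1})=0$.

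**The recursion property.** Let $S_t=K_n$, let $Y$ be a time-dependent tangent test field, and put $\Lambda Y=Y_t-\delta_YK_n$. This is tangent, because both terms have normal part $\mathrm{II}(K_n,Y)$.

Write $Y=Jv$ and $RY=Dv$, as in (1). By (9) and $Lu=0$,
$$L(\delta_Yu-\epsilon\,\delta_{RY}u)=[u,Lv]=L[u,v].$$
Cancelling $L$ and taking the coefficient of $\epsilon^{n+1}$, we may put
$$w=v_t-\delta_{RY}u_n=v_t-\delta_Yu_{n+1}-[v,u_{n+1}].$$
The first expression gives $Dw=\Lambda RY$. The second gives
$$Jw=\big(Y_t-[K_n,v]\big)-J\delta_Yu_{n+1}-[Y,u_{n+1}]-[v,K_n]=\Lambda Y.$$
By (1), $R\Lambda Y=\Lambda RY$. This proves (b).

## 6. Proof of (c) and (d)

**Frames.** Given $S$, solve $\psi_x=-u_1\psi$ with $S=\psi A\psi^{-1}$ at one point. Since $S_x=[S,u_1]$, this relation holds everywhere, and $q=\psi^{-1}\psi_x$ lies in $\mathfrak m$. Conversely, $q\in\mathfrak m$ forces this differential equation. So $\psi$ is unique up to a constant right factor in $H$.

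The isometry $U=\operatorname{Ad}\psi^{-1}$ conjugates $D,J,R$ to $\hat D,\hat J,\hat R$. Since $UD^jS=\hat D^jA$, each $\hat u_k=Uu_k$ is a differential polynomial in $q$. From $US_x=-\hat Jq$ and (4),
$$\hat R^k\hat Jq=-\hat D\hat u_k=-\hat J\hat u_{k+1}.\tag{11}$$

**Operators.** A variation $\dot\psi=-v\psi$ gives
$$\dot S=Jv,\qquad \dot q=-UDv.\tag{12}$$
It preserves the condition $q\in\mathfrak m$ exactly when $Dv$ is tangent. By (1), the differential of the Hasimoto map is therefore $\Phi=-UR$. Since $JR^*=RJ$,
$$\Phi R=\hat R\,\Phi,\qquad \Phi\,R^jJ\,\Phi^*=\hat R^{j+2}\hat J .$$

**Gradients.** For $k\ge1$, the density of $E_k$ is a differential polynomial in $q$. Its gradient can thus be computed with $q$ and $\dot q$ compactly supported on $\mathbb R$. Then $u_1,u_2,\dots$ have compact support, so no boundary terms occur in (10) or below:
$$\dot E_k=(u_{k+1},Jv)=-(Du_k,v)=(u_k,Dv)=-(\hat u_k,\dot q).$$
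With (11), this gives $\hat J\operatorname{grad}_qE_k=\hat R^{k-1}\hat Jq$.

**Solutions.** Suppose $S_t=K_n=[S,u_{n+1}]$. Choose $\psi$ as above at one time, and extend it by $\psi_t=-u_{n+1}\psi$. Then $S=\psi A\psi^{-1}$ at all times. By (12), $q_t=-UK_{n+1}\in\mathfrak m$. So $q$ stays in $\mathfrak m$, and (11) gives $q_t=\hat R^{n+1}\hat Jq$.

Conversely, by (11) this equation for $q$ is the compatibility condition of
$$\psi_x=\psi q,\qquad \psi_t=-\psi\,\hat u_{n+1}.$$
The solution $\psi$ is unique up to a constant left factor in $G$, and $S=\psi A\psi^{-1}$ satisfies $S_t=[S,u_{n+1}]$. The two constructions are mutually inverse. This proves (c).

**Filaments.** A variation $v$ of $\gamma$ induces the variation $Dv$ of $S$, and $D$ does not depend on $\gamma$. Hence:

- The sum (2) for $-D^{-1}\Pi D^{-1}$ at $(a,b,c)$ is minus the sum for $\Pi$ at $(D^{-1}a,D^{-1}b,D^{-1}c)$.
- The expression (3) for $R_\gamma$ at $(v,w)$ is $D^{-1}$ of the expression for $R$ at $(Dv,Dw)$.
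- The linearization of $\gamma_t=u_n$ is $D^{-1}\Lambda D$, which commutes with $R_\gamma$.

By (8), $\operatorname{grad}_\gamma E_k=-Du_{k+1}$ for $k\ge0$. The formulas in (d) now follow from (4) and $\mathcal H(0)=S_x$. Finally, $S_t=Du_n$ says that $S\,dx+u_n\,dt$ is closed. This form is then $d\gamma$, with $\gamma$ unique up to translation. The theorem is proved. ∎

## 7. Comparison with the formulas of [AA]

Our normalization $|A|=1$ sets their constant $\chi$ equal to $1$. Their map $\Psi$ and their spin vector $\mathbf T$ are then both $S$.

Let $Y$ be tangent and $\nu$ normal. Differentiating $Y=-[S,JY]$ and $[S,\nu]=0$ gives
$$D_{21}Y=-[S_x,JY],\qquad D_{12}\nu=J[S_x,\nu].$$
Put $\mathcal M=\operatorname{ad}S_x\,(\nabla^\perp)^{-1}\operatorname{ad}S_x$. Since $\nabla$ commutes with $J$,
$$\mathcal H=-J(\nabla-\mathcal M)J,\qquad R=-J(\nabla-\mathcal M),\qquad PR_\gamma v=(\nabla-\mathcal M)J^{-1}Pv.$$
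These are their operators. For filaments, they write the recursion for the component $P\gamma_t$, whereas (d) gives the whole velocity.

The operators are intrinsic to $M$. The curvature is $\operatorname{Rm}(X,Y)=-\operatorname{ad}[X,Y]$, and $\nabla(\operatorname{ad}\nu)=\operatorname{ad}(\nabla^\perp\nu)$ on $TM$. Hence
$$\mathcal MY=\big(\nabla^{-1}\operatorname{Rm}(S_x,Y)\big)S_x .$$

Our $E_k$ is their $H^{(k)}$, with signs fixed by (8). Their general formula for maps has $JS_x$ where $J^{-1}S_x$ is needed. As printed, it gives the negative of their own $H^{(1)}=\frac12\int|S_x|^2dx$.
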